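\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TG}{\mathcal{T}(G)}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1 \,|\, #2\rangle}

\begin{document}

\title{A Short Proof of the Homomorphism Theorem for\\ Generalized Spine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spronk, Stokke and Thamizhazhagan have described the completely positive, the completely contractive and, for amenable $G$, the completely bounded homomorphisms from a generalized spine algebra on a locally compact group $G$ into a Fourier--Stieltjes algebra $B(H)$. We give a short proof of their theorem, starting from the Stinespring--Wittstock dilation theorem. The descriptions of homomorphisms of Fourier algebras on which their proof rests are not quoted but proved along the way, as is Host's idempotent theorem. The main simplification is in the completely bounded case, where one lemma on weak operator limits replaces the combinatorics of coset rings.
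\end{abstract}

\section{Introduction}

\subsection{Background and plan}

A homomorphism from a commutative Banach algebra $A$ into the Fourier--Stieltjes algebra $B(H)$ is given by a map from a subset of $H$ into the Gelfand spectrum $\Delta(A)$, and one would like to know which maps occur. For the Fourier algebra $A=A(G)$, whose spectrum is $G$, P.J.~Cohen \cite{Coh} found the answer when the groups are abelian: they are the continuous piecewise affine maps. After work of B.~Host \cite{Host} and M.~Ilie \cite{Il}, Ilie and N.~Spronk \cite{Il-Sp} obtained the same answer for completely bounded homomorphisms when $G$ is amenable; their proof was completed by M.~Daws \cite{Daws}. For arbitrary $G$, the completely positive and completely contractive homomorphisms correspond to group homomorphisms and affine maps; see H.L.~Pham \cite{Pham} and R.~Stokke \cite{Sto21}.

The spine of $B(G)$ is spanned by the copies of Fourier algebras that come from continuous dense-range homomorphisms on $G$. It goes back to J.~Inoue \cite{Inoue} and J.L.~Taylor \cite{Tay} for abelian groups, and to Ilie and Spronk \cite{Il-Spr1, Il-Spr2} in general. Spronk, Stokke and A.~Thamizhazhagan \cite{SST} recently studied the subalgebras spanned by some of these copies, which they call generalized spine algebras. Their main result \cite[Theorems 6.6, 6.8 and 6.10]{SST} describes the three classes of homomorphisms on such an algebra, the first two in terms of the fusions of maps introduced in \cite{Sto21}.

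The proof in \cite{SST} decomposes the algebra as an $\ell^1$-direct sum of Fourier algebras and applies the above theorems to each summand. Most of its weight therefore lies in the completely bounded case for $A(G)$, which is proved in four stages. A bounded approximate diagonal shows that the graph of the map gives an idempotent in the Fourier--Stieltjes algebra of the discrete group $(H\times G)_d$. Host's theorem places the graph in the coset ring. B.H.~Neumann's covering lemma \cite{Neu} then produces affine pieces. Finally, the pieces must be moved into the \emph{open} coset ring of $H$. Daws found a gap at this last stage in \cite{Il-Sp}. His replacement is a long combinatorial argument that makes the pieces Borel, followed by a measure-theoretic one.

We keep the first stage and shorten the rest. In Section 2 we show that a set $\Gamma$ whose indicator lies in a Fourier--Stieltjes algebra is covered by finitely many cosets $C$ with $CC^{-1}\subseteq\Gamma\Gamma^{-1}$; a few more lines give Host's theorem. In Section 3 we take $\Gamma$ to be the graph. A dilation makes our map uniformly continuous, so the inclusion forces each $C$ to be the graph of a \emph{continuous} affine map. The sets on which these maps agree with ours are not analysed combinatorially: weak$^*$ compactness shows directly that their interiors have indicators in $B(H)$. In Section 4 we deduce the theorem of \cite{SST}, stated here as Theorem \ref{Main}. The passage to Fourier algebras is the one used there, but it needs no direct sum decomposition. What we offer as new is Lemma \ref{Integer}(a) and the proof of Proposition \ref{CB}.

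\subsection{Basic definitions}

The letters $G$ and $H$ denote locally compact groups, representations of groups are continuous and unitary, and $\lambda=\lambda_G$ is the left regular representation. We use the following standard facts from \cite{Ars, Eym}. The closed span $A_\pi\subseteq B(G)$ of the coefficients of a representation $\pi$ is the predual of the von Neumann algebra generated by $\pi$. In particular $A(G)^*=VN(G)$ and $B(G)^*=W^*(G)$; also $B(G)=C^*(G)^*$. The algebra $A(G)$ consists of the coefficients of $\lambda$, is regular, and is an ideal in $B(G)$. Its spectrum is $\lambda(G)$, which we identify with the topological group $G$. A map $A_\pi\to B(H)$ is completely positive, contractive or bounded when its dual map is.

Beyond this we need three textbook results.
\begin{itemize}
\item[(F1)] A completely bounded map $\Psi$ from a unital C$^*$-algebra into the operators on a Hilbert space has the form $V^*\pi(\cdot)W$, where $\pi$ is a $*$-representation and $\|V\|,\|W\|\le\|\Psi\|_{cb}^{1/2}$. If $\Psi$ is completely positive, we may take $V=W$. Conversely, a map of this form has completely bounded norm at most $\|V\|\|W\|$, and is completely positive if $V=W$ \cite[Theorems 4.1 and 8.4]{Pau}.
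\item[(F2)] If $G$ is amenable, $Q\subseteq G$ is compact and $\epsilon>0$, there is an $f\in C_c(G)$ with $\|f\|_2=1$ and $|\ip{\lambda(s)f}{f}-1|<\epsilon$ for $s\in Q$. Amenability passes to any locally compact group in which $G$ has a dense continuous homomorphic image \cite{Pat}.
\item[(F3)] A continuous homomorphism from a subgroup $M$ of $H$ into $G$ extends to a continuous homomorphism on $\overline{M}$, since $G$ is complete \cite[Ch.~III, \S3.3]{Bou}.
\end{itemize}

Cosets are the nonempty sets $C$ with $CC^{-1}C=C$; such a set is a right coset of the subgroup $CC^{-1}$. A coset with an interior point is clopen. A map $\beta$ on a coset is \emph{affine} if $\beta(xy^{-1}z)=\beta(x)\beta(y)^{-1}\beta(z)$, that is, if it is a translate of a homomorphism. The Boolean algebra generated by the open cosets of $H$ is denoted $\Omega(H)$; its members are clopen. A map is \emph{piecewise affine} if its domain has a finite partition into members of $\Omega(H)$, on each of which it is the restriction of an affine map.

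Following \cite{Il-Spr1}, let $\TG$ be the set of topologies $\tau$ on $G$ that are induced by a continuous dense-range homomorphism $\eta_\tau$ of $G$ into a locally compact group $G_\tau$. Put $A_\tau(G)=A(G_\tau)\circ\eta_\tau$, an isometric copy of $A(G_\tau)$ in $B(G)$. If $\sigma\subseteq\tau$, then (F3) gives a unique continuous homomorphism $\eta^\tau_\sigma:G_\tau\to G_\sigma$ with $\eta^\tau_\sigma\circ\eta_\tau=\eta_\sigma$.

\section{Preliminary results}

Part (b) of the first lemma is Host's theorem \cite{Host}. The discrete group $\Lambda$, the weak operator limits and the induction on the norm are his ideas. That an ultrafilter should concentrate on a coset of a stabilizer is familiar from the model theory of one-based groups \cite{HP}; see \cite{BIT} for a related link between one-basedness and partial isometries.

\begin{lem}\label{Integer}
Let $u\in B(G)$ be integer-valued and put $\Gamma=\{x\in G:u(x)\neq0\}$.
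\begin{itemize}
\item[(a)] The set $\Gamma$ is covered by finitely many cosets $C$ such that $CC^{-1}\subseteq\Gamma\Gamma^{-1}$.
\item[(b)] Every level set of $u$ belongs to $\Omega(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=u_\xi$, where $u_\zeta(x)=\ip{\rho(x)\zeta}{\eta}$ and $\eta$ is a cyclic unit vector for a representation $\rho$. The vectors $\zeta$ for which $u_\zeta$ is integer-valued form a weakly closed, $\rho$-invariant additive group $\Lambda$. It is discrete in norm: if $0\ne\zeta\in\Lambda$, then $u_\zeta\neq0$ by cyclicity, so $\|\zeta\|\ge1$.

Let $p$ be an ultrafilter on $G$ containing $\Gamma$, and let $T$ be the weak operator limit of $\rho(x)$ along $p$. The contractions $T$ and $T^*$ preserve $\Lambda$, and $\ip{T\xi}{\eta}=\lim_p u\neq0$. The powers of the positive contraction $T^*T$ converge strongly, so the sequence $(T^*T)^n\xi$ in $\Lambda$ is eventually constant. With $\zeta=T^*T\xi\in\Lambda$, this says that $\xi-\zeta\in\ker(T^*T)^n=\ker T$ for large $n$. Hence
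\[
T\zeta=T\xi\neq0,\qquad \|T\zeta\|^2=\ip{T^*T\xi}{\zeta}=\|\zeta\|^2,\qquad \xi-\zeta\perp\zeta .
\]
By the second identity, the weak convergence $\rho(x)\zeta\to T\zeta$ along $p$ is norm convergence. Since $\Lambda$ is discrete, the set
\[
C_p=\{x\in G:\rho(x)\zeta=T\xi\}
\]
belongs to $p$ and is open. It is a coset of the stabilizer of $\zeta$. Finitely many of the $C_p$ cover $\Gamma$, for otherwise some ultrafilter $q$ would contain all the sets $\Gamma\setminus C_p$, including $\Gamma\setminus C_q$.

(a) If $x,y\in C_p$, then $\rho(xy^{-1})$ fixes $T\xi$, so
\[
\lim_{z\to p}u(xy^{-1}z)=\ip{\rho(xy^{-1})T\xi}{\eta}=\ip{T\xi}{\eta}\neq0 .
\]
As $\Gamma\in p$, there is a $z\in\Gamma$ with $xy^{-1}z\in\Gamma$. Thus $xy^{-1}\in\Gamma\Gamma^{-1}$.

(b) Keeping $\rho$ and $\eta$ fixed, we induct on the integer part of $\|\xi\|^2$; if it is $0$, then $u=0$. On $C_p$ the function $u-u_{\xi-\zeta}=u_\zeta$ is constant, and $\|\xi-\zeta\|^2=\|\xi\|^2-\|\zeta\|^2\le\|\xi\|^2-1$. So each level set of $u$ meets $C_p$ in a member of $\Omega(G)$. Since $u$ vanishes outside finitely many of the $C_p$, we are done.
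\end{proof}

Let us say that a net of functions $(w_i)$ \emph{approximates} a closed set $Z$ if it tends to $1$ uniformly on compact subsets of $Z$, and to $0$ uniformly on compact subsets of the complement. Observe that if $\gamma$ is a continuous map with clopen domain, then the functions $w_i\circ\gamma$, extended by zero, approximate $\gamma^{-1}(Z)$. We write $Z^\circ$ for the interior of $Z$, and recall that $Z\setminus Z^\circ$ is nowhere dense.

\begin{lem}\label{Interior}
If a bounded net $(w_i)$ in $B(G)$ approximates the closed set $Z$, then $1_{Z^\circ}\in B(G)$.
\end{lem}

\begin{proof}
Let $w$ be a weak$^*$ cluster point of the net in $B(G)=C^*(G)^*$. Testing against functions in $C_c(G)$ shows that $w=1$ on $Z^\circ$ and $w=0$ on $G\setminus Z$. These two sets have dense union, so the continuous function $w$ takes only the values $0$ and $1$. The set $\{w=1\}$ is open and lies between $Z^\circ$ and $Z$, so it equals $Z^\circ$.
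\end{proof}

The next lemma is our only use of amenability. It is a form of the approximate diagonal of \cite{Ruan, ARS} and \cite[Lemma 3.4]{Il-Sp}, obtained without quasi-central approximate identities.

\begin{lem}\label{Diagonal}
If $G$ is amenable, there is a net of unit vectors $F_i\in L^2(G\times G)$ such that the functions $d_i(s,t)=\ip{(\lambda(s)\otimes\lambda(t))F_i}{F_i}$ approximate the diagonal of $G\times G$.
\end{lem}

\begin{proof}
Index the net by triples $i=(Q,\epsilon,N)$, where $Q$ is compact, $\epsilon>0$ and $N$ is a neighbourhood of $e$. Take $f$ as in (F2). Then take $k\in C_c(G)$ with $\|k\|_2=1$ and with support $U$ so small that $xUU^{-1}x^{-1}\subseteq N$ for all $x\in\operatorname{supp}f$. For the unit vector $F_i(x,y)=f(x)k(x^{-1}y)$, the substitution $y\mapsto xy$ gives
\[
d_i(s,t)=\int_G f(s^{-1}x)\overline{f(x)}\,\ip{\lambda(x^{-1}ts^{-1}x)k}{k}\,dx .
\]
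Thus $d_i(s,s)=\ip{\lambda(s)f}{f}$, and $d_i(s,t)=0$ whenever $ts^{-1}\notin N$.
\end{proof}

\section{Homomorphisms of Fourier algebras}

In this section $\beta:Y\to G$ is a map on a nonempty subset $Y$ of $H$. For a function $u$ on $G$ and a representation $\sigma$ of $G$, let $j_\beta u$ and $\sigma_\beta$ denote $u\circ\beta$ and $\sigma\circ\beta$, extended by zero to $H$. A \emph{dilation} of $\sigma_\beta$ is a formula
\[
\sigma_\beta(h)=V^*\pi(h)W\qquad(h\in H),
\]
where $\pi$ is a representation of $H$ and $V,W$ are bounded operators.

\begin{lem}\label{Dilation}
The map $j_\beta$ is a completely bounded map of $A(G)$ into $B(H)$ if and only if $\lambda_\beta$ has a dilation. It is completely contractive exactly when $V$ and $W$ can be chosen to be contractions, and completely positive exactly when they can be chosen equal.
\end{lem}

\begin{proof}
If $j_\beta$ is completely bounded, apply (F1) to $j_\beta^*:W^*(H)\to VN(G)$, which sends $h$ to $\lambda_\beta(h)$. As $j_\beta^*$ is normal, we may replace $\pi$ by the normal extension of the nondegenerate part of $\pi|_{C^*(H)}$, and this comes from a representation of $H$. Conversely, given a dilation, $j_\beta$ sends $\ip{\lambda(\cdot)\xi}{\eta}$ to $\ip{\pi(\cdot)W\xi}{V\eta}\in B(H)$. So its dual map is $V^*\pi(\cdot)W$, and (F1) applies.
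\end{proof}

\begin{lem}\label{Induced}
Suppose that $Y$ is an open coset and $\beta$ is continuous and affine. For every representation $\sigma$ of $G$, the function $\sigma_\beta$ has a dilation in which $V$ and $W$ are isometries, and $V=W$ if $\beta$ is a homomorphism. In particular, $j_\beta$ maps $B(G)$ contractively into $B(H)$.
\end{lem}

\begin{proof}
Write $Y=cL$ and $\beta(cl)=\beta(c)\theta(l)$, where $\theta$ is a continuous homomorphism on the open subgroup $L$; take $c=e$ if $\beta$ is a homomorphism. Let $\pi$ be the representation of $H$ induced from $\sigma\circ\theta$. Its space is an orthogonal sum of copies of the space of $\sigma$, indexed by $H/L$; let $W$ be the inclusion of the copy indexed by $L$. Then $W^*\pi(\cdot)W=\sigma_\theta$, and $V=\pi(c)W\sigma(\beta(c))^*$ does what is required.
\end{proof}

\begin{lem}\label{Uniform}
Suppose that $\lambda_\beta$ has a dilation. For every neighbourhood $N$ of $e_G$ there is a neighbourhood $O$ of $e_H$ such that
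\[
k\in Y,\ \ hk^{-1}\in O\quad\Longrightarrow\quad h\in Y,\ \ \beta(h)\beta(k)^{-1}\in N .
\]
Consequently $Y$ is clopen and $\beta$ is continuous.
\end{lem}

\begin{proof}
Choose a unit vector $\xi\in L^2(G)$ with support so small that $\lambda(s)\xi\perp\xi$ for $s\notin N$. Let $O=\{l\in H:\|W\|\,\|V\xi-\pi(l)V\xi\|<1\}$. For $h$ and $k$ as in the statement,
\[
\|\lambda_\beta(h)^*\xi-\lambda_\beta(k)^*\xi\|\le\|W\|\,\|V\xi-\pi(hk^{-1})V\xi\|<1 .
\]
The left side would be $1$ if $h\notin Y$, and $\sqrt2$ if $h\in Y$ but $\beta(h)\beta(k)^{-1}\notin N$. This proves the implication. It gives $OY=Y$, so $Y$ is open, and closed because $\overline Y\subseteq OY$.
\end{proof}

The next result is known, and \cite[Proposition 1.2 and Remark 1.3]{Sto21} gives a short proof by multiplicative domains. Ours is an operator-valued version of the Cauchy--Schwarz argument in \cite[Theorem 2.1]{Il-Sp}.

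\begin{prop}\label{CC}
The map $j_\beta$ is a completely positive (completely contractive) map of $A(G)$ into $B(H)$ if and only if $Y$ is an open subgroup (open coset) and $\beta$ is a continuous homomorphism (affine map). In either case $\|j_\beta\|_{cb}\le1$.
\end{prop}

\begin{proof}
Sufficiency and the bound follow from Lemmas \ref{Dilation} and \ref{Induced}. For necessity, take a dilation of $\lambda_\beta$; by Lemma \ref{Uniform}, $Y$ is open and $\beta$ is continuous.

Suppose that $V$ and $W$ are contractions. For $h\in Y$ and a unit vector $\xi$, the vectors $\pi(h)W\xi$ and $V\lambda_\beta(h)\xi$ lie in the unit ball and have inner product $\|\lambda_\beta(h)\xi\|^2=1$, so they are equal. Thus $\pi(h)W=V\lambda_\beta(h)$, and so $\pi(h)^*V=W\lambda_\beta(h)^*$. For $g,h,k\in Y$ we obtain
\[
\lambda_\beta(gh^{-1}k)=V^*\pi(g)\pi(h)^*V\lambda_\beta(k)=\lambda_\beta(g)\lambda_\beta(h)^*\lambda_\beta(k)\neq0 .
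\]
Hence $Y$ is a coset and $\beta$ is affine.

Suppose instead that $V=W$. Then $\lambda_\beta(e)=V^*V$ is positive and nonzero, so it is a positive unitary and equals $1$. Thus $V$ is an isometry and the previous case applies. Since $e\in Y$ and $\beta(e)=e$, the affine map $\beta$ is a homomorphism on a subgroup.
\end{proof}

We now reach the theorem of Cohen, Ilie--Spronk and Daws \cite{Coh, Il-Sp, Daws}.

\begin{prop}\label{CB}
If $Y\in\Omega(H)$ and $\beta$ is continuous and piecewise affine, then $j_\beta$ is a completely bounded map of $A(G)$ into $B(H)$. For amenable $G$ the converse is true.
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_n$ be the nonempty pieces and $\beta_1,\dots,\beta_n$ the affine extensions. As $Y_m$ is open, $\beta_m$ has open domain and is continuous. By Lemma \ref{Induced}, each $\lambda_{\beta_m}$ has a dilation, and $B(H)$ contains the indicators of open cosets, hence each $1_{Y_m}$. Tensor products and direct sums now give a dilation of $\lambda_\beta=\sum_m1_{Y_m}\lambda_{\beta_m}$.

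Conversely, suppose that $G$ is amenable and that $\lambda_\beta=V^*\pi(\cdot)W$. By Lemma \ref{Uniform}, $Y$ is clopen and $\beta$ is continuous, so the graph $\Gamma$ of $\beta$ is closed in $H\times G$. With $F_i$ and $d_i$ as in Lemma \ref{Diagonal}, put
\[
w_i(h,g)=\ip{(\lambda_\beta(h)\otimes\lambda(g))F_i}{F_i}=\ip{(\pi(h)\otimes\lambda(g))(W\otimes1)F_i}{(V\otimes1)F_i}.
\]
The second expression shows that $(w_i)$ is a bounded net in $B(H\times G)$. The first shows that $w_i(h,g)$ is $d_i(\beta(h),g)$ for $h\in Y$ and $0$ otherwise, so $(w_i)$ approximates $\Gamma$.

Apply Lemmas \ref{Interior} and \ref{Integer}(a) to the discrete group $(H\times G)_d$. They show that $\Gamma$ is covered by finitely many cosets $C$ with
\[
CC^{-1}\subseteq\Gamma\Gamma^{-1}=\{(hk^{-1},\beta(h)\beta(k)^{-1}):h,k\in Y\}.
\]
Fix one of them. In the notation of Lemma \ref{Uniform}, if $(l,g)\in CC^{-1}$ and $l\in O$, then $g\in N$. So the subgroup $CC^{-1}$ is the graph of a continuous homomorphism $\theta$ from a subgroup $M$ of $H$ into $G$. Extend $\theta$ to $\overline M$ by (F3). If $(c,b)\in C$, then $C$ lies in the graph of the continuous affine map $lc\mapsto\theta(l)b$ on $\overline Mc$.

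We have found continuous affine maps $\beta_m:D_m\to G$ $(1\le m\le n)$ on closed cosets such that $Y$ is the union of the closed sets
\[
Z_m=\{h\in D_m:(h,\beta_m(h))\in\Gamma\}.
\]
We claim that $Z_m^\circ\in\Omega(H)$. If $D_m$ is not open, then $Z_m^\circ$ is empty. If $D_m$ is open, then $\gamma(h)=(h,\beta_m(h))$ is a continuous affine map of an open coset into $H\times G$. The net $(j_\gamma w_i)$ is bounded in $B(H)$ by Lemma \ref{Induced}, and it approximates $\gamma^{-1}(\Gamma)=Z_m$. The claim now follows from Lemmas \ref{Interior} and \ref{Integer}(b), applied to $H$.

In particular each $Z_m^\circ$ is closed, so $Y\setminus\bigcup_mZ_m^\circ$ is open. It lies in the nowhere dense set $\bigcup_m(Z_m\setminus Z_m^\circ)$, and is therefore empty. Thus the sets $Z_m^\circ\setminus\bigcup_{r<m}Z_r^\circ$ form a partition of $Y$ in $\Omega(H)$, and $\beta=\beta_m$ on the $m$th of them.
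\end{proof}

\section{Homomorphisms of spine algebras}

\subsection{The homomorphism theorem}

For a nonempty set $\B\subseteq\TG$, let $\A=A_\B^*(G)$ be the closed linear span in $B(G)$ of the $A_\tau(G)$ with $\tau\in\B$. If $\A$ is an algebra, it is called a \emph{generalized spine algebra} (GSA) \cite{SST}. We assume this, and nothing else about $\B$.

We have $\A=A_\pi$ for $\pi=\bigoplus_{\tau\in\B}\lambda_{G_\tau}\circ\eta_\tau$, so $\A^*$ is a von Neumann subalgebra of the $\ell^\infty$-direct sum of the algebras $VN(G_\tau)$. The coordinate $x_\tau$ of $x\in\A^*$ is the functional $v\mapsto\langle x,v\circ\eta_\tau\rangle$ on $A(G_\tau)$. Normal functionals on a von Neumann subalgebra have normal extensions, so every $u\in\A$ can be written as
\begin{equation}\label{Sum}
u=\sum_{\tau\in\B}u_\tau\circ\eta_\tau,\qquad u_\tau\in A(G_\tau),\quad\sum_{\tau\in\B}\|u_\tau\|<\infty .
\end{equation}
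If $s\in\Delta(\A)$, each $s_\tau$ is multiplicative and so belongs to $G_\tau\cup\{0\}$. These coordinates are compatible, as in \cite[Section 4.1]{Il-Spr1} and \cite[Proposition 3.9]{SST}.

\begin{lem}\label{Hereditary}
If $s\in\Delta(\A)$, $\sigma\subseteq\tau$ in $\B$ and $s_\tau\neq0$, then $s_\sigma=\eta^\tau_\sigma(s_\tau)\in G_\sigma$.
\end{lem}

\begin{proof}
Take $u\in A(G_\tau)$ with $u(s_\tau)=1$. For $v\in A(G_\sigma)$, the product $u\cdot(v\circ\eta^\tau_\sigma)$ is in $A(G_\tau)$, so $\langle s,v\circ\eta_\sigma\rangle=\langle s,(u\circ\eta_\tau)(v\circ\eta_\sigma)\rangle=v(\eta^\tau_\sigma(s_\tau))$.
\end{proof}

Let $\HD(\B)$ be the family of nonempty subsets $\cS$ of $(\B,\subseteq)$ that are hereditary (closed downwards) and directed. For such a set, let $G_\cS$ be the projective limit of the groups $G_\tau$, $\tau\in\cS$, with respect to the maps $\eta^\tau_\sigma$.

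Consider a map $\alpha:H\to\Delta(\A)\cup\{0\}$; a map from a subset of $H$ into $\Delta(\A)$ is always extended by zero. Put $j_\alpha u(h)=\langle\alpha(h),u\rangle$ and $E_\alpha=\{h:\alpha(h)\neq0\}$. For $\tau\in\B$ and $\cS\in\HD(\B)$, define
\begin{align*}
K_\tau&=\{h\in H:\alpha(h)_\tau\neq0\}, & \beta_\tau&:K_\tau\to G_\tau:h\mapsto\alpha(h)_\tau,\\
K_\cS&=\textstyle\bigcap_{\tau\in\cS}K_\tau, & \beta_\cS&:K_\cS\to G_\cS:h\mapsto(\alpha(h)_\tau)_{\tau\in\cS},
\end{align*}
and let $\cS_\alpha=\{\tau\in\B:K_\tau\neq\emptyset\}$.

\begin{dfn}[\cite{Sto21, SST}]\label{Fusion}
The map $\alpha$ is a \emph{fusion of homomorphisms (affine maps)} if, for every $\cS\in\HD(\B)$ with $K_\cS\neq\emptyset$, the set $K_\cS$ is a subgroup (coset) and $\beta_\cS$ is a homomorphism (affine map).
\end{dfn}

\begin{thm}\label{Main}
Let $\A=A_\B^*(G)$ be a GSA and let $\vp:\A\to\ell^\infty(H)$ be a nonzero map.
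\begin{enumerate}
\item These conditions are equivalent:
\begin{itemize}
\item[(a)] $\vp$ is a completely positive (completely contractive) homomorphism into $B(H)$;
\item[(b)] $\vp=j_\alpha$, where for each $\tau\in\cS_\alpha$ the set $K_\tau$ is an open subgroup (open coset) and $\beta_\tau$ is a continuous homomorphism (affine map);
\item[(c)] $\vp=j_\alpha$ for a continuous fusion of homomorphisms (affine maps) $\alpha:H\to\Delta(\A)\cup\{0\}$.
\end{itemize}
If $\Delta(\A)$ is a subsemigroup of $\A^*$, they are also equivalent to:
\begin{itemize}
\item[(d)] $\vp=j_\alpha$ for a continuous fusion of homomorphisms (affine maps) $\alpha:H_0\to\Delta(\A)$, where $H_0$ is an open subgroup (open coset) in $H$.
\end{itemize}
\item Of the next two conditions, (b) implies (a), and they are equivalent if $G$ is amenable:
\begin{itemize}
\item[(a)] $\vp$ is a completely bounded homomorphism into $B(H)$;
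\item[(b)] $\vp=j_\alpha$, where for each $\tau\in\cS_\alpha$ the set $K_\tau$ is in $\Omega(H)$ and $\beta_\tau$ is continuous and piecewise affine, and $\sup_{\tau\in\cS_\alpha}\|j_{\beta_\tau}\|_{cb}<\infty$.
\end{itemize}
\end{enumerate}
In all these cases $\alpha$ is continuous, $E_\alpha$ is open, and for $u$ as in (\ref{Sum}),
\begin{equation}\label{Series}
j_\alpha u=\sum_{\tau\in\cS_\alpha}j_{\beta_\tau}u_\tau ,
\end{equation}
the series converging in $B(H)$.
\end{thm}

\begin{proof}
Every $j_\alpha$ is a contractive homomorphism into $\ell^\infty(H)$. Every homomorphism $\vp$ is of this form, with $\alpha(h)$ the functional $u\mapsto\vp(u)(h)$. So we may assume that $\vp=j_\alpha$. By definition, $\vp(v\circ\eta_\tau)$ equals $j_{\beta_\tau}v$ for $\tau\in\cS_\alpha$ and $0$ otherwise, so (\ref{Series}) holds in $\ell^\infty(H)$.

If $\vp$ maps into $B(H)$, it is bounded by the closed graph theorem, so the maps $j_{\beta_\tau}:A(G_\tau)\to B(H)$ are uniformly bounded. Conversely, if they are uniformly bounded, then (\ref{Series}) converges in $B(H)$ and $\vp$ maps into $B(H)$. In this situation $\alpha$ is continuous because each $\vp(u)$ is, and so $E_\alpha$ is open. Moreover, the nonzero coordinates of $\vp^*$ are the maps $j_{\beta_\tau}^*$. Norms and positivity of matrices over an $\ell^\infty$-direct sum are determined coordinatewise. Hence
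\[
\|\vp\|_{cb}=\sup_{\tau\in\cS_\alpha}\|j_{\beta_\tau}\|_{cb},
\]
and $\vp$ is completely positive exactly when every $j_{\beta_\tau}$ is. Proposition \ref{CC} now gives the equivalence of 1(a) and 1(b). Proposition \ref{CB} gives statement 2, since each $G_\tau$ is amenable when $G$ is.

Assume 1(b). We have seen that $\alpha$ is continuous. A nonempty intersection of subgroups (cosets) is a subgroup (coset), and $\beta_\cS$ is a homomorphism (affine map) because its coordinates are. This is 1(c). Conversely, assume 1(c) and let $\tau\in\cS_\alpha$. The set $\cS=\{\sigma\in\B:\sigma\subseteq\tau\}$ is in $\HD(\B)$, we have $K_\cS=K_\tau$ by Lemma \ref{Hereditary}, and $\beta_\tau$ is a coordinate of $\beta_\cS$. Continuity of $h\mapsto\alpha(h)_\tau\in\Delta(A(G_\tau))\cup\{0\}$ shows that $K_\tau$ is open and $\beta_\tau$ is continuous. This is 1(b).

Condition 1(d) implies 1(c) because $H_0$ is clopen. Finally, suppose that $\Delta(\A)$ is a semigroup and that 1(b) and 1(c) hold. If $g,h,k\in E_\alpha$, then $\alpha(g)\alpha(h)\alpha(k)\neq0$. So some $K_\tau$ contains $g$, $h$ and $k$, and hence $gh^{-1}k$. Thus $H_0=E_\alpha=\bigcup_\tau K_\tau$ is an open coset. In the completely positive case it contains $e$, so it is a subgroup.
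\end{proof}

\subsection{The spectrum as a union of groups}

The theorems of \cite{SST} are stated for one particular generating set $\B=\B_\A$, with $\Delta(\A)$ written as the disjoint union of the groups $G_\cS$. The proof above did not need this description. We verify it here so that the two formulations can be compared without appeal to \cite{SST}.

Ilie and Spronk \cite{Il-Spr1, Il-Spr2} showed that the full spine $A^*_{\TG}(G)$ is an $\ell^1$-direct sum of certain algebras $A_\tau(G)$, that every $A_\sigma(G)$ lies in one summand, and that the product of two summands lies in a single summand. By definition, the algebras $A_\tau(G)$ with $\tau\in\B_\A$ are the nonzero intersections of $\A$ with these summands. So $\B_\A$ generates $\A$ and satisfies the hypothesis of the following statement, which is \cite[Proposition 3.9]{SST}. The argument follows that paper and \cite[Section 4.1]{Il-Spr1}.

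\begin{prop}\label{Spectrum}
Suppose that $\A$ is the $\ell^1$-direct sum of the $A_\tau(G)$, $\tau\in\B$, and that for all $\sigma,\tau\in\B$ there is a $\sigma\tau\in\B$ with $A_\sigma(G)A_\tau(G)\subseteq A_{\sigma\tau}(G)$. Then $\Delta(\A)$ is the disjoint union of the groups $G_\cS$, $\cS\in\HD(\B)$, where elements of $G_\cS$ have coordinate $0$ outside $\cS$.
\end{prop}

\begin{proof}
Each summand contains a function equal to $1$ at $e$, so $\sigma\tau$ is unique and this product on $\B$ is associative. The sets $\{uv\neq0\}$, with $u\in A_\sigma(G)$ and $v\in A_\tau(G)$, are $\sigma\tau$-open. By regularity, every member of $\sigma$ or $\tau$ is a union of such sets, so $\sigma,\tau\subseteq\sigma\tau$. If $\sigma,\tau\subseteq\delta$ in $\B$, then $\sigma\delta=\tau\delta=\delta$ because $A(G_\delta)$ is an ideal in $B(G_\delta)$, so $\sigma\tau\subseteq(\sigma\tau)\delta=\delta$. Thus $\sigma\tau$ is the least upper bound of $\sigma$ and $\tau$ in $\B$.

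For $s\in\Delta(\A)$, the set $\cS=\{\tau:s_\tau\neq0\}$ is closed under products, so $\cS\in\HD(\B)$ and $s\in G_\cS$ by Lemma \ref{Hereditary}. Conversely, any $s\in G_\cS$ defines a nonzero functional on the $\ell^1$-direct sum. Let $u\in A(G_\sigma)$, $v\in A(G_\tau)$ and $\gamma=\sigma\tau$. Then $(u\circ\eta_\sigma)(v\circ\eta_\tau)=w\circ\eta_\gamma$ for some $w\in A(G_\gamma)$, and $w=(u\circ\eta^\gamma_\sigma)(v\circ\eta^\gamma_\tau)$ by density. If $\sigma,\tau\in\cS$, then $\gamma\in\cS$ and $\langle s_\gamma,w\rangle=\langle s_\sigma,u\rangle\langle s_\tau,v\rangle$. Otherwise $\gamma\notin\cS$ and both sides vanish. So $s$ is multiplicative.
\end{proof}

\begin{remark}
Take $\B=\B_\A$ and let $e_\cS$ be the identity of $G_\cS$. By Proposition \ref{Spectrum},
\[
K_\cS=\bigcup_{\cS'\supseteq\cS}\alpha^{-1}(G_{\cS'}),\qquad\beta_\cS(h)=\alpha(h)e_\cS\quad(h\in K_\cS),
\]
and $\alpha=\beta_\cS$ on $\alpha^{-1}(G_\cS)$. These are the sets and maps of \cite{SST}, so Definition \ref{Fusion} is the notion of a fusion compatible with $(\HD(\B),\cap)$ used there. The extra index $\cS=\emptyset$ allowed in \cite[Theorem 6.10]{SST} contributes the trivial map on $H$ and imposes no condition. Theorem 6.6 of \cite{SST} is therefore given by 1(a)$\Leftrightarrow$1(b), statement 2 and the final assertion of Theorem \ref{Main}. Theorem 6.8 is 1(a)$\Leftrightarrow$1(d), and Theorem 6.10 is 1(a)$\Leftrightarrow$1(c).
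\end{remark}

\end{document}
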